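\documentclass[aps,prd,nofootinbib,fleqn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tb}{\overline{10}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\begin{document}

\title{The narrow nucleon resonances $N^*(1685)$ and $N^*(1726)$ in the
chiral quark-soliton model: representation mixing to all orders and
photocoupling sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the masses and the strong and radiative decays of the
antidecuplet nucleon and the spin-3/2 eikosiheptaplet (27-plet) nucleon
in the SU(3) chiral quark-soliton model, summing the representation
mixing to all orders. Without refitting any parameter, the $\Delta$ mass
moves from 1251 to 1231 MeV and the 27-plet nucleon lies at 1725 MeV.
The $\eta N$ dominance reported at linear order is traced to a singlet
term that cannot connect different states. The leading decay mode of
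both nucleons is $\pi\Delta$, with widths of 21 and 6 MeV out of totals
of 33 and 9 MeV. We derive two sum rules for the 27-plet photocouplings
from which all six parameters of the magnetic operator drop out. They
show that the observed neutron anomaly of $N^*(1685)$ forces
$\Gamma_{\gamma p}/\Gamma_{\gamma n}>4$ for the 27-plet nucleon, provided
the $\eta N$ branching ratio of $N^*(1685)$ exceeds about 9\%. They also
imply a signal in $\gamma p\to K^+\Lambda$ larger than the measured cross
section, which disfavors the identification of this state with the
structure at 1726 MeV.
\end{abstract}

\maketitle

\section{Introduction}

The excitation function of $\gamma n\to\eta n$ has a narrow peak near
$W=1.68$ GeV~\cite{GRAAL,CBELSA,A2}. The A2 Collaboration gives a width
of $(30\pm15)$ MeV and a strength
$\sqrt{b_\eta}\,A^n_{1/2}=(12.3\pm0.8)\times10^{-3}\,\mathrm{GeV}^{-1/2}$,
where $b_\eta$ is the $\eta N$ branching ratio~\cite{A2}. The
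corresponding strength on the proton has been estimated at about
$1\times10^{-3}\,\mathrm{GeV}^{-1/2}$~\cite{Kuz08}. This asymmetry is
known as the neutron anomaly. A second structure was reported at 1726 MeV
in Compton scattering~\cite{Kuz15}. It has a faint counterpart of width
$(15\pm4)$ MeV in $\gamma n\to\eta n$~\cite{Wer15}. Neither structure is
an established resonance, and the first has also been explained by
$S$-wave interference~\cite{BnGa} and by strangeness
thresholds~\cite{Doring}.

In the chiral quark-soliton model ($\chi$QSM) a narrow nucleon
$N_{\tb}$ appears in the antidecuplet~\cite{DPP}. Polyakov and Rathke
showed that its photoexcitation from the proton is
suppressed~\cite{PR}. Prasza{\l}owicz and Goeke studied the decays of the
spin-3/2 eikosiheptaplet nucleon $N_{27}$ in the chiral limit~\cite{PG}.
The most complete treatment of both states known to us is that of Yang and
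Kim~\cite{YK}, who worked to linear order in the strange quark mass $m_s$.
They identified $N_{\tb}$ and $N_{27}$ with the two structures and found
that both decay mainly into $\eta N$. For the radiative widths they
obtained $\Gamma_{\gamma n}/\Gamma_{\gamma p}=8.6$ for $N_{\tb}$ and
$\Gamma_{\gamma p}/\Gamma_{\gamma n}=3.7$ for $N_{27}$. They called the
latter a proton anomaly.

Three problems remain. First, the leading exotic amplitudes nearly
cancel, and the linear corrections can exceed them, which calls the
expansion into question~\cite{Pra04}. Second, the open $\pi\Delta$ channel
is absent from Ref.~\cite{YK}, although mixing is known to feed
it~\cite{Arndt,GP,GPP}. Third, the exotic couplings depend on parameters
that the baryon octet separates only through small $m_s$
corrections~\cite{PG}.

We address all three. Exact diagonalization of the collective Hamiltonian
goes back to Yabu and Ando~\cite{YA} and has been applied numerically to
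exotic states in Skyrme-type models~\cite{WK,Weigel}. We give an algebraic
version and combine it with the full six-term currents of the $\chi$QSM.
Eliminating soliton parameters in favor of data follows Adkins and
Nappi~\cite{AN} and Ref.~\cite{KPG}. The results are the following:
\begin{itemize}
\item The wavefunctions are rapidly convergent power series. The $\pi N$,
$\eta N$, $K\Lambda$, $\pi\Delta$ and magnetic dipole amplitudes become
elementary integrals, valid to all orders in the mixing.
\item Both nucleons decay mainly into $\pi\Delta$ rather than $\eta N$.
\item Two sum rules, which to our knowledge are new, fix the $N_{27}$
photocouplings from those of $N_{\tb}$ and four measured magnetic moments.
\item The sum rules turn the proton anomaly into a consequence of the
neutron anomaly, and they put $N_{27}=N^*(1726)$ in conflict with kaon
photoproduction.
\end{itemize}

The paper is arranged as follows. Section II constructs the
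wavefunctions and Sec.~III gives the masses. Section IV contains the decay
widths, the sum rules and the comparison with data. Section V summarizes
the results and their limitations. The Appendices supply the algebra.

\section{Collective Hamiltonian and exact wavefunctions}

In the isospin limit the collective Hamiltonian is
\begin{align}
H=M_{\rm cl}+\frac{1}{2I_1}\sum_{i=1}^3J_i^2+\frac1{2I_2}\sum_{p=4}^7J_p^2
+\alpha D_{88}+\beta Y+\frac{\gamma}{\sqrt3}\sum_{i=1}^3D_{8i}J_i ,
\label{eq:H}
\end{align}
with the constraint $J_8=-\sqrt3/2$. The $D_{ab}$ are octet Wigner
functions, and the quark mass is absorbed in $\alpha,\beta,\gamma$. We use
the parameters of Refs.~\cite{YK,YKmass}, in MeV:
\begin{align}
\alpha=-255.03,\quad\beta=-140.04,\quad\gamma=-101.08,\quad
\frac1{2I_2}=234.9,\quad\frac{3}{2I_1}=240.4 .
\end{align}
The last two follow from the multiplet centers quoted in Ref.~\cite{YK}.
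By ``all orders'' we mean that Eq.~\eqref{eq:H} is diagonalized without
expansion. The Hamiltonian and the currents keep their standard form,
linear in $m_s$.

Let $A_{f\alpha}$ be the complex conjugate of the usual SU(3) rotation
matrix, with $f=1,2,3$ for up, down and strange. Define the derivations
\begin{align}
R_{\alpha\beta}A_{f\gamma}=\delta_{\beta\gamma}A_{f\alpha},\qquad
R_{\alpha\beta}\bar A_{f\gamma}=-\delta_{\alpha\gamma}\bar A_{f\beta}.
\end{align}
Then $J_b=-\frac12(\lambda_b)_{\beta\alpha}R_{\alpha\beta}$ and
$D_{ab}=\frac12\mathrm{tr}(A^\dagger\lambda_a^TA\lambda_b^T)$. From now on
Greek indices take the values $1,2$ and are summed when repeated. Put
\begin{align}
c_\alpha=A_{3\alpha},\qquad z=\bar A_{33},\qquad s=c_\alpha\bar c_\alpha,
\qquad x=1-s=|z|^2,\qquad \zeta=A_{1\alpha}\bar c_\alpha\,c_2 .
\end{align}
One has $D_{88}=1-\frac32s$ and $D_{8i}=-\frac{\sqrt3}{2}s\,\hat r_i$, where
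$\hat{\bm r}$ is a unit vector. The constraint gives
$\sum_pJ_p^2=\K+\frac32$ with $\K=R_{3\alpha}R_{\alpha3}$. Hence the masses
are
\begin{align}
M=M_0+\frac{J(J+1)}{2I_1}+\beta Y+\frac{\lambda}{2I_2},\qquad
(\K+\V)\psi=\lambda\psi,\qquad
\V=s\,(\epsilon+2\delta\,\hat{\bm r}\cdot\bm J),
\label{eq:M}
\end{align}
where $M_0$ is a common constant,
$\epsilon=-3I_2\alpha=1.6285$ and $\delta=-I_2\gamma/2=0.1076$.

All the states we need have the form
\begin{align}
\psi=\sum_{k=0}^nf_k(s)\,e_k,\qquad
e_k=z^p\,A_{12}^{\,n-k}\,\zeta^k\,c_2^{\,m}\,\bar c_1^{\,\bar m},\qquad
2p+n+m-\bar m=3 .
\label{eq:ansatz}
\end{align}
Such a state has $T=T_3=n/2$, $J=J_3=(n+m+\bar m)/2$ and strangeness
$\bar m-m$. Appendix A shows that the operators act on the $f_k$ as
\begin{align}
(\K f)_k={}&-sx\ddot f_k+[(p+k+1)s-(2k+m+\bar m+2)x]\dot f_k
+[k(p+n+\bar m+2)+\bar m(p+1)]f_k\nonumber\\
&+(n-k+1)\dot f_{k-1}-(k+1)(m+k+1)\,xf_{k+1},\label{eq:K}\\
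(\V f)_k={}&[\epsilon+\delta(n-2k-m+\bar m)]\,sf_k-2\delta(n-k+1)f_{k-1},
\label{eq:V}
\end{align}
where a dot denotes $d/ds$ and $f_{-1}=f_{n+1}=0$.

Expand $f_k=\sum_rf_{k,r}s^r$ and collect the coefficients with $k+r=L$
into a vector $F_L$. The operator $\K$ preserves $L$ or lowers it by one,
while $\V$ raises it by one. The eigenvalue problem is therefore a
three-term recurrence, solved by a matrix continued fraction:
\begin{align}
(\mathsf A_L-\lambda)F_L=\mathsf B_LF_{L+1}-\mathsf V_LF_{L-1},\qquad
F_L=\mathsf T_LF_{L-1},\qquad
\mathsf T_L=-(\mathsf A_L-\lambda-\mathsf B_L\mathsf T_{L+1})^{-1}\mathsf V_L .
\label{eq:rec}
\end{align}
The matrices are read off from Eqs.~\eqref{eq:K} and \eqref{eq:V}. Both
$\mathsf A_L$ and $\mathsf B_L$ equal $L^2+O(L)$, and $\mathsf V_L$ is
bounded. For large $L$ the map $\mathsf T_{L+1}\mapsto\mathsf T_L$ is thus a
contraction on a ball $\|\mathsf T\|\le C/L^2$. It follows that
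$F_L=O(C^L/L!^2)$, so the $f_k$ are entire and $\psi$ is smooth on SU(3).
Every root of the remaining equation,
$\lambda=\mathsf A_0-\mathsf B_0\mathsf T_1(\lambda)$, is then an exact
eigenvalue.

Each root can be assigned to a multiplet without ambiguity. On a
representation with Casimir $C_2$ one has $\K=C_2-J(J+1)-\frac94$. The
lowest eigenvalues of $\K$ are $0,3,5$ for the spin-1/2 nucleons and $2,6$
for the spin-3/2 nucleons. They are $0,2$ for $\Delta$, $0,5$ for
$\Lambda$, $0,6$ for $\Omega$ and $3,9$ for $\Theta^+$. For $J\le3/2$ we
have $0\le\V\le\epsilon+3\delta<2$. By the min--max principle, each level
we need stays alone in the interval of length 2 above its unperturbed
value.

It is convenient to use the combinations
$h_k=\sum_l\binom kl\binom nl^{-1}s^lf_l$, on which $\V$ is diagonal. For
the nucleons we write them as $u=f_0$ and $v=f_0+sf_1$.
Table~\ref{tab:wf} lists the solutions, which can be verified by
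substitution. The omitted coefficients are of order $10^{-5}$ or smaller.

\begin{table}[htp]
\caption{Eigenvalues and radial functions. Every function equals 1 at
$s=0$. The last five columns are the coefficients of $s,\dots,s^5$.}
\label{tab:wf}
\begin{tabular}{ccccrrrrr}
\hline
State&$(p,n,m,\bar m)$&$\lambda$&&$s$&$s^2$&$s^3$&$s^4$&$s^5$\\
\hline
$N$&$(1,1,0,0)$&0.7426&$u$&$-0.44698$&0.07896&$-0.00770$&0.00048&$-0.00002$\\
&&&$v$&$-0.29559$&0.03670&$-0.00261$&0.00012&0\\
$N_{\tb}$&$(1,1,0,0)$&3.9825&$u$&$-3.66736$&0.99669&$-0.12021$&0.00855&$-0.00041$\\
&&&$v$&$-0.31517$&0.04071&$-0.00298$&0.00014&0\\
$N_{27}$&$(1,1,1,1)$&3.0641&$u$&$-0.31722$&0.04183&$-0.00316$&0.00016&$-0.00001$\\
&&&$v$&$-0.21485$&0.02025&$-0.00113$&0.00004&0\\
$\Delta$&$(0,3,0,0)$&0.9631&$h_0$&$-0.74971$&0.20206&$-0.02826$&0.00243&$-0.00014$\\
&&&$h_1$&$-0.57095$&0.11811&$-0.01284$&0.00087&$-0.00004$\\
&&&$h_2$&$-0.39219$&0.05729&$-0.00454$&0.00023&$-0.00001$\\
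&&&$h_3$&$-0.21343$&0.01960&$-0.00105$&0.00004&0\\
$\Lambda$&$(1,0,1,0)$&0.8937&$h$&$-0.29791$&0.03720&$-0.00266$&0.00013&0\\
$\Omega$&$(0,0,3,0)$&1.0822&$h$&$-0.21645$&0.02011&$-0.00109$&0.00004&0\\
$\Theta^+$&$(2,0,0,1)$&3.8501&$h$&$-0.28338$&0.03459&$-0.00247$&0.00012&0\\
\hline
\end{tabular}
\end{table}

\section{Masses of the antidecuplet and eikosiheptaplet nucleons}

We fix $M_0$ by $M_N=938.9$ MeV. Equation~\eqref{eq:M} then gives the
masses in Table~\ref{tab:mass}. The largest change is in the $\Delta$,
whose 19 MeV discrepancy at linear order disappears. The $\Lambda$
improves as well. The $\Omega$, $\Theta^+$ and $N_{\tb}$ move up by 5 to
10 MeV. This is comparable to the uncertainties quoted in Ref.~\cite{YK},
so we do not refit.

\begin{table}[htp]
\caption{Masses in MeV. The last two measured values refer to the narrow
structures.}
\label{tab:mass}
\begin{tabular}{lcccccc}
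\hline
&$\Lambda$&$\Delta$&$\Omega$&$\Theta^+$&$N_{\tb}$&$N_{27}$\\
\hline
Linear order~\cite{YK}&1109.6&1251.1&input&1524 (input)&1690.2&1719.6\\
All orders&1114.4&1231.1&1679.2&1528.8&1700.0&1724.6\\
Measured~\cite{PDG,A2,Kuz08,Kuz15,Wer15}
&1115.7&1232&1672.5&--&1670--1688&1726--1728\\
\hline
\end{tabular}
\end{table}

The quantities $M_0$, $I_1$ and $\beta$ cancel in the ratio
\begin{align}
\frac{M_{N_{27}}-M_\Delta}{M_{N_{\tb}}-M_N}
=\frac{3.0641-0.9631}{3.9825-0.7426}=0.648,
\end{align}
which equals $2/3$ in the SU(3) limit. An antidecuplet nucleon at 1685 MeV
therefore requires a spin-3/2 partner near 1716 MeV. On the basis of the
masses alone, $N_{27}=N^*(1726)$ is a good assignment.

\section{Strong and radiative decay widths of $N_{\tb}$ and $N_{27}$}

The axial-vector and magnetic operators are $\hat g=\sum_ka_kO_k$ and
$\hat\mu=\sum_kw_kO_k$. For a flavor matrix $X$,
\begin{align}
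&O_1=D_{X3},\qquad O_2=d_{3pq}D_{Xp}J_q,\qquad O_3=\tfrac1{\sqrt3}D_{X8}J_3,
\nonumber\\
&O_4=\tfrac1{\sqrt3}d_{3pq}D_{Xp}D_{8q},\qquad
O_{5,6}=D_{X3}D_{88}\pm D_{X8}D_{83},
\end{align}
with $p,q=4,\dots,7$. The parameter values of Ref.~\cite{YK} are
\begin{align}
a_k&=(-3.509,\ 3.437,\ 0.604,\ -1.213,\ 0.479,\ -0.735),\nonumber\\
w_k&=(-13.515,\ 4.147,\ 8.544,\ -3.793,\ -4.928,\ -2.013).
\label{eq:aw}
\end{align}
The invariance of the $d$ tensor gives
$d_{3bc}D_{Xb}D_{8c}=d_{X8e}D_{e3}$, with all indices summed from 1 to 8.
Separating the terms with $b,c=4,\dots,7$ yields
\begin{align}
O_5+3O_4=\kappa\,O_1,\qquad
\kappa=1,\ -\tfrac12,\ -1\quad\text{for}\quad X=\pi,\ K,\ \eta_8 .
\label{eq:id}
\end{align}
This is an operator identity, so it holds for arbitrary mixing.

Appendix B reduces each $\langle O_k\rangle$ to an integral over the
functions of Table~\ref{tab:wf}. The results are given in
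Table~\ref{tab:me}. An amplitude is the scalar product of a row with $a_k$
or $w_k$, so the table can be used with any other set of current
parameters. We define
\begin{align}
V_B=\mu_{p_B}-\mu_{n_B},\qquad S_B=\mu_{p_B}+\mu_{n_B},
\end{align}
where $\mu_{p_B}$ and $\mu_{n_B}$ are the transition moments for $B\to N$ at
spin projection $1/2$, in nuclear magnetons. The isovector rows give $V_B$.
The isoscalar rows give $S_B$, $2\mu_\Lambda$ and $2\mu_\Omega$. With
Eq.~\eqref{eq:aw} we find $g_A=1.273$ and
$(\mu_p,\mu_n,\mu_\Lambda,\mu_\Omega)=(2.85,-1.95,-0.62,-2.04)$. These
ground-state observables are thus still reproduced to about 2\%.

\begin{table}[htp]
\caption{Matrix elements to all orders in the mixing.}
\label{tab:me}
\begin{tabular}{llrrrrrr}
\hline
Current&Transition&$O_1$&$O_2$&$O_3$&$O_4$&$O_5$&$O_6$\\
\hline
$\lambda_3$&$N\to N$&$-0.2470$&0.1005&0.0115&$-0.0405$&$-0.1255$&$-0.0878$\\
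&$N_{\tb}\to N$&$-0.0625$&$-0.0886$&$-0.0349$&$-0.0043$&$-0.0497$&$-0.0723$\\
&$N_{27}\to N$&0.0308&0.0323&0&0.0043&0.0180&$-0.0144$\\
\hline
$\lambda_8/\sqrt3$&$N\to N$&$-0.0229$&0.0241&0.0606&0.0081&$-0.0013$&0\\
&$N_{\tb}\to N$&0.0699&0.0639&0.0354&$-0.0252$&0.0056&0\\
&$N_{27}\to N$&0.1120&0.0609&0&$-0.0431$&0.0173&0\\
&$\Lambda\to\Lambda$&0.0959&$-0.0583$&0.0229&$-0.0339$&0.0057&0\\
&$\Omega\to\Omega$&0.2473&$-0.1318$&$-0.1182$&$-0.0371$&$-0.1361$&0\\
\hline
$K$&$N_{\tb}\to\Lambda$&$-0.1411$&$-0.1274$&$-0.0598$&0.0242&$-0.0021$&0.0550\\
&$N_{27}\to\Lambda$&0.2079&0.1208&0&$-0.0236$&$-0.0331$&0.0614\\
\hline
$\pi$&$N_{\tb}\to\Delta$&0.0611&$-0.0934$&0&$-0.0439$&0.1927&0.2727\\
&$N_{27}\to\Delta$&0.1121&0.1757&0.2334&0.0388&$-0.0044$&0.0215\\
\hline
\end{tabular}
\end{table}

The $\eta$ channel needs care. As in Ref.~\cite{YK}, we write
$g_\eta=g_8\cos\theta-g_0\sin\theta$ with $\theta=-15.5^\circ$. The singlet
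operator, in the normalization of Ref.~\cite{YKmb}, is
\begin{align}
\hat g_0=2a_3J_3+2\sqrt3\,(a_5-a_6)D_{83}.
\end{align}
Our states are eigenstates of $J_3$, so the first term vanishes between
orthogonal states. In terms of the isoscalar rows,
$g_8=\sqrt3\sum_ka_k\langle O_k\rangle$ and
$g_0=6(a_5-a_6)\langle O_1\rangle$ for a transition. In particular, $g_0=0$
in the SU(3) limit.

Reference~\cite{YK} does not display its singlet matrix elements. However,
its SU(3)-limit coupling $f^{(0)}_{\eta NN_{\tb}}=0.96$ is recovered if the
diagonal value $g_0=a_3$ is inserted:
\begin{align}
\frac{\sqrt3\,m_\eta}{2f_\eta}\left[\frac{a_1+a_2+a_3/2}{2\sqrt{15}}\cos\theta
-a_3\sin\theta\right]=5.05\,(0.029+0.161)=0.96 .
\end{align}
The prefactor converts $g$ to the coupling used there. The same insertion
reproduces the full coupling 1.95. We infer that this forbidden term was
included, and we omit it.

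The strong widths are
\begin{align}
\Gamma=\frac{|\bm p|^3}{24\pi f_\varphi^2}\frac{M_f}{M_i}\,W g^2 ,
\end{align}
where $\bm p$ is the meson momentum. The factor $W$ accounts for the sum
over charge states, final spins and spatial components of the current. We
take $M_i=1685$ and 1726 MeV, $(f_\pi,f_K,f_\eta)=(92.4,113,94)$ MeV and
$(m_\pi,m_K,m_\eta)=(137.6,493.7,547.9)$ MeV. The final baryons have their
physical masses and are treated as stable.

\begin{table}[htp]
\caption{Strong amplitudes and widths (central values, widths in MeV).
Values in parentheses are for a pure octet $\eta$. The $K\Sigma$ widths, at
most 0.2 MeV in Ref.~\cite{YK}, are not recomputed.}
\label{tab:w}
\begin{tabular}{l|crcc|crcc}
\hline
&\multicolumn{4}{c|}{$N_{\tb}$}&\multicolumn{4}{c}{$N_{27}$}\\
Mode&$W$&$g$&$\Gamma$&Ref.~\cite{YK}&$W$&$g$&$\Gamma$&Ref.~\cite{YK}\\
\hline
$\pi N$&9&$-0.072$&7.4&8.3&9/2&0.017&0.2&0.6\\
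$\eta N$&3&0.184&4.9 (0.4)&22.1&3/2&0.012&0.01 (4.3)&18.7\\
$K\Lambda$&3&$-0.050$&0.06&0.05&3/2&$-0.346$&3.0&2.7\\
$\pi\Delta$&1&$-0.590$&20.6&--&1&0.287&6.1&--\\
\hline
Sum&&&33.0 (28.4)&30.5&&&9.3 (13.7)&22.2\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:w} shows that $\pi\Delta$ is the largest mode of both
nucleons, with or without the singlet component of the $\eta$. The $\eta N$
widths depend strongly on that component and are the least certain
entries. Earlier estimates of $N_{\tb}\to\pi\Delta$ used either the
octet--antidecuplet mixing alone, which gives about 3 MeV~\cite{Arndt}, or
adjustable mixing with excited octets, which can make this mode
dominant~\cite{GP,GPP}. Here the mixing is fixed by Eq.~\eqref{eq:H} and
includes the large 27-plet component of the $\Delta$. For
$N_{27}\to\pi\Delta$ the chiral-limit estimate was below 1 MeV~\cite{PG}.
The total widths are close to the reported $(30\pm15)$ and $(15\pm4)$ MeV.
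The $\pi N$ width of $N_{\tb}$ remains well above the partial-wave limit of
0.5 MeV~\cite{Arndt}, so higher-order mixing does not cure this known
problem.

The magnetic dipole widths are
\begin{align}
\Gamma_\gamma=\frac{4\alpha_{\rm em}}{3}\frac{k^3\,W\mu^2}{(M_i+M_N)^2},
\label{eq:rad}
\end{align}
where $k$ is the photon momentum. This is $831\,\mu^2$ keV for $N_{\tb}$
($W=3$) and $461\,\mu^2$ keV for $N_{27}$ ($W=3/2$). The parameters of
Eq.~\eqref{eq:aw} give
\begin{align}
&\mu_{p_{\tb}}=0.138,\quad\mu_{n_{\tb}}=-0.447:&&
\Gamma_{\gamma p}=16\ \mathrm{keV},\quad\Gamma_{\gamma n}=166\ \mathrm{keV},
&&\Gamma_{\gamma n}/\Gamma_{\gamma p}=10.5,\nonumber\\
&\mu_{p_{27}}=-0.771,\quad\mu_{n_{27}}=-0.412:&&
\Gamma_{\gamma p}=274\ \mathrm{keV},\quad\Gamma_{\gamma n}=78\ \mathrm{keV},
&&\Gamma_{\gamma p}/\Gamma_{\gamma n}=3.5 .
\label{eq:mu}
\end{align}
Both anomalies therefore survive to all orders. Equation~\eqref{eq:rad}
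reproduces the $N_{\tb}$ widths of Ref.~\cite{YK} from the moments given
there, but not its $N_{27}$ widths, which are about five times larger.

From $\Gamma_\gamma=k^2M_N|A_{1/2}|^2/(\pi M_i)$ we get
$|A_{1/2}|=0.118\,|\mu|\ \mathrm{GeV}^{-1/2}$ for $N_{\tb}$. With
$b_\eta=0.15$ from Table~\ref{tab:w}, the strength
$\sqrt{b_\eta}\,|A^n_{1/2}|$ is $20\times10^{-3}\,\mathrm{GeV}^{-1/2}$. The
widths of Ref.~\cite{YK} imply $44\times10^{-3}\,\mathrm{GeV}^{-1/2}$. The
excess over the measured value, in the squared strength, thus falls from a
factor of 13 to a factor of 2.7.

We now eliminate the $w_k$. For the isoscalar current $O_6=0$. By
Eq.~\eqref{eq:id}, every isoscalar moment then depends only on the four
combinations $w_1-w_5$, $w_2$, $w_3$ and $w_4-3w_5$. The five isoscalar rows
of Table~\ref{tab:me} must therefore obey a linear relation. The isovector
current adds only $w_1+w_5$ and $w_6$, so its three rows give a second
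relation. Solving for the coefficients, we obtain the sum rules
\begin{align}
S_{27}&=-0.930\,S_N+0.278\,\mu_\Lambda-0.116\,\mu_\Omega+1.312\,S_{\tb},
\label{eq:srS}\\
V_{27}&=-0.253\,V_N-0.146\,S_N-1.171\,\mu_\Lambda-0.132\,\mu_\Omega
+0.506\,V_{\tb}+0.989\,S_{\tb}.
\label{eq:srV}
\end{align}
They can be checked column by column in Table~\ref{tab:me} and hold for
arbitrary $w_1,\dots,w_6$. Their coefficients depend only on $\epsilon$ and
$\delta$. For unmixed wavefunctions the first takes the closed form
\begin{align}
3\sqrt{30}\,S_{27}=-17S_N+7\mu_\Lambda-2\mu_\Omega+8\sqrt5\,S_{\tb}.
\end{align}
Inserting $\mu_p=2.793$, $\mu_n=-1.913$, $\mu_\Lambda=-0.613(4)$ and
$\mu_\Omega=-2.02(5)$~\cite{PDG} into Eqs.~\eqref{eq:srS} and
\eqref{eq:srV} gives
\begin{align}
\mu_{p_{27}}&=-0.544(6)+1.404\,\mu_{p_{\tb}}+0.897\,\mu_{n_{\tb}},
\label{eq:srp}\\
\mu_{n_{27}}&=-0.211(3)-0.092\,\mu_{p_{\tb}}+0.414\,\mu_{n_{\tb}}.
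\label{eq:srn}
\end{align}
The errors are those of the measured moments only. The constant terms show
that the two exotic nucleons cannot both decouple from the photon.

The first consequence concerns the proton anomaly. Suppose that
$N^*(1685)$ is $N_{\tb}$. The measured strengths give
$|\mu_{n_{\tb}}|\simeq0.104/\sqrt{b_\eta}$ and
$|\mu_{p_{\tb}}|\lesssim0.1|\mu_{n_{\tb}}|$. For $b_\eta\ge0.09$ this means
$|\mu_{n_{\tb}}|\le0.35$ and $|\mu_{p_{\tb}}|\le0.035$. Throughout this
region, and for either sign of each moment,
\begin{align}
\mu_{p_{27}}-2\mu_{n_{27}}=-0.121+1.587\,\mu_{p_{\tb}}+0.069\,\mu_{n_{\tb}}
<-0.04,\qquad\mu_{n_{27}}<-0.06 .
\end{align}
Hence $\mu_{p_{27}}<2\mu_{n_{27}}<0$, and the magnetic dipole widths of
$N_{27}$ satisfy
\begin{align}
\Gamma_{\gamma p}/\Gamma_{\gamma n}>4 .
\end{align}
The ratio in Eq.~\eqref{eq:mu} is smaller because the fitted $w_k$ give a
$\mu_{p_{\tb}}$ several times larger than the data indicate.

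The second consequence concerns the identity of $N_{27}$. At its peak, a
spin-3/2 resonance at 1726 MeV with total width $\Gamma$ contributes
\begin{align}
\sigma_{\rm res}(\gamma p\to K^+\Lambda)=\frac{4\pi}{k^2}
\frac{\Gamma_{\gamma p}\Gamma_{K\Lambda}}{\Gamma^2},\qquad
\frac{4\pi}{k^2}=13.3\ \mathrm{mb}.
\end{align}
An electric quadrupole coupling would only increase $\Gamma_{\gamma p}$. We
take the reported $\Gamma=15$ MeV and $\Gamma_{K\Lambda}=3$ MeV from
Table~\ref{tab:w}. The measured cross section stays below about
$3\,\mu$b in this region and has no narrow peak~\cite{Kdata}. On a slowly
varying background, the resonant amplitude is the difference between the
amplitudes on and off the peak. The triangle inequality then limits
$\sigma_{\rm res}$ to $12\,\mu$b, whatever the interference. There are two
cases.
\begin{itemize}
\item Let $\mu_{n_{\tb}}<0$, as in Eq.~\eqref{eq:mu}, and
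$|\mu_{p_{\tb}}|\le|\mu_{n_{\tb}}|/2$. Then Eq.~\eqref{eq:srp} gives
$|\mu_{p_{27}}|>0.54$ for any $b_\eta$, so that
$\sigma_{\rm res}>23\,\mu$b. For $b_\eta=0.15$ one finds
$\mu_{p_{27}}\simeq-0.79$ and $\sigma_{\rm res}\simeq50\,\mu$b. This case
is incompatible with the data.
\item Let $\mu_{n_{\tb}}>0$. For $b_\eta=0.15$ one finds
$\mu_{p_{27}}\simeq-0.30$ and $\sigma_{\rm res}\simeq7\,\mu$b. This is more
than twice the measured cross section. It is not excluded by the inequality
above, and a partial-wave fit would be needed to settle it.
\end{itemize}

\section{Summary and conclusions}

We have solved the collective Hamiltonian of the $\chi$QSM exactly for the
antidecuplet and spin-3/2 eikosiheptaplet nucleons and for the baryons
$N$, $\Lambda$ and $\Delta$ into which they decay. Our conclusions are as
follows:
\begin{itemize}
\item With unchanged parameters, the all-order mixing gives
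$M_\Delta=1231$ MeV, $M_{N_{\tb}}=1700$ MeV and $M_{N_{27}}=1725$ MeV.
\item The $\eta N$ dominance of Ref.~\cite{YK} disappears once the diagonal
singlet term is removed and $\pi\Delta$ is included. The $\pi\Delta$ mode
carries about 60\% of the $N_{\tb}$ width. The reaction
$\gamma n\to\pi\Delta$ is therefore a direct test of the antidecuplet
interpretation of $N^*(1685)$.
\item The $N_{27}$ photocouplings follow from the sum rules
\eqref{eq:srp} and \eqref{eq:srn}, with no fit of the magnetic operator.
For $b_\eta\ge0.09$ the neutron anomaly implies
$\Gamma_{\gamma p}/\Gamma_{\gamma n}>4$ for $N_{27}$.
\item The mass and total width of $N_{27}$ match the structure at 1726 MeV,
but its predicted signal in $\gamma p\to K^+\Lambda$ is too large. Within
the model, the simultaneous assignment of both structures is disfavored.
\end{itemize}
These are statements about the rigid-rotor $\chi$QSM with point couplings,
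the framework of Ref.~\cite{YK}. Terms of order $m_s^2$ in the Hamiltonian
and the currents, vertex form factors and radial
excitations~\cite{Weigel} are not included. The extraction of widths from
the axial current has itself been criticized~\cite{Weigel25}. The strong
widths depend on the fitted $a_k$, and so does the comparison with kaon
data, through $\Gamma_{K\Lambda}$. The sum rules do not.

\appendix

\section{Derivation of Eqs.~\eqref{eq:K} and \eqref{eq:V}}

The operator $R_{\alpha3}$ sends $\bar c_\beta\to-\delta_{\alpha\beta}z$ and
annihilates $A_{1\beta}$, $c_\beta$ and $z$. The operator $R_{3\alpha}$ sends
$A_{1\beta}\to\delta_{\alpha\beta}A_{13}$,
$c_\beta\to\delta_{\alpha\beta}\bar z$ and $z\to-\bar c_\alpha$, and
annihilates $\bar c_\beta$. Unitarity gives
$zA_{13}=-A_{1\alpha}\bar c_\alpha$. Thus $R_{\alpha3}s=-zc_\alpha$,
$R_{3\alpha}s=\bar z\bar c_\alpha$ and $\K s=s-2x$. The Leibniz rule yields
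\begin{align}
\K(fe_k)=-sx\ddot f\,e_k+\dot f\,(s-2x+\mathcal E)e_k+f\,\K e_k,\qquad
\mathcal E=\bar z\bar c_\alpha R_{\alpha3}-zc_\alpha R_{3\alpha}.
\end{align}
Acting on each factor of $e_k$ in turn, one finds
\begin{align}
\mathcal Ee_k&=[(p+k)s-(2k+m+\bar m)x]\,e_k+(n-k)\,e_{k+1},\\
\K e_k&=[k(p+n+\bar m+2)+\bar m(p+1)]\,e_k-k(m+k)\,x\,e_{k-1}.
\end{align}
These give Eq.~\eqref{eq:K}. Next, the derivation
$\mathcal D=\frac2{\sqrt3}D_{8i}J_i
=(\bar c_\alpha c_\beta-\frac s2\delta_{\alpha\beta})R_{\alpha\beta}$
annihilates $z$ and $s$. It multiplies $c_2$ and $\zeta$ by $s/2$ and
$\bar c_1$ by $-s/2$, and it sends $A_{12}\to\zeta-sA_{12}/2$. Therefore
\begin{align}
\mathcal De_k=\tfrac s2(m-\bar m+2k-n)\,e_k+(n-k)\,e_{k+1}.
\end{align}
Since $\V=\epsilon s-2\delta\mathcal D$, Eq.~\eqref{eq:V} follows.

\section{Expressions for the transition matrix elements}

Let $\mathsf X=A^\dagger XA$ and let $\sigma$ be the Pauli matrix of the
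spatial component considered. Then
\begin{align}
&O_1=\tfrac12\sigma_{\alpha\beta}\mathsf X_{\beta\alpha},\qquad
O_3=-\tfrac12\mathsf X_{33}J_3,\qquad
O_{5,6}=(1-\tfrac32s)O_1\pm\tfrac34\mathsf X_{33}\,c\sigma c^\dagger,
\nonumber\\
&O_4=-\tfrac14\sigma_{\alpha\beta}
(\bar z\,\mathsf X_{3\alpha}\bar c_\beta+z\,c_\alpha\mathsf X_{\beta3}),\qquad
O_2=-\tfrac14\sigma_{\alpha\beta}
(\mathsf X_{\beta3}R_{\alpha3}+\mathsf X_{3\alpha}R_{3\beta}).
\end{align}
Put $B=\sigma_{\alpha\beta}\mathsf X_{\beta3}R_{\alpha3}$. Using
$R_{3\beta}\mathsf X_{3\alpha}
=\delta_{\alpha\beta}\mathsf X_{33}-\mathsf X_{\beta\alpha}$, we get
\begin{align}
\tilde O_2\equiv O_2+\tfrac12O_1=-\tfrac14(B+B^\dagger),\qquad
[\K,O_1]=\tfrac12(B-B^\dagger).
\label{eq:comm}
\end{align}
For $X=\lambda_8/\sqrt3$ one has, in addition,
\begin{align}
O_4=-xO_1,\qquad
O_2=-\tfrac12\Big(xJ_3+\sum_{i=1}^3D_{i3}T_i\Big)+\tfrac14(Y+2)O_1 .
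\label{eq:iso}
\end{align}
To verify the second identity, replace the constant 2 by $2Y'$, where
$Y'=-2J_8/\sqrt3=1$. Both sides are then derivations, and they agree on
$A_{f\alpha}$, $\bar c_\alpha$ and $z$.

Up to a right hypercharge phase, write
$A=\mathrm{diag}(U,1)\,\mathcal R\,\mathrm{diag}(U',1)$. Here $\mathcal R$
rotates the last two axes by $\arcsin\sqrt s$. The matrix $U\in$ SU(2) has
first row $(\xi_1,\xi_2)$, and $U'\in$ SU(2) has second column
$(\chi_1,\chi_2)$. The radial measure is $2s\,ds$, and
$\langle|\xi_1|^{2a}|\xi_2|^{2b}\rangle=a!\,b!/(a+b+1)!$, with the same
formula for $\chi$. With $y_i=\xi_i\chi_i$ and $j=J-\frac12$, the
wavefunctions are
\begin{align}
&\psi_N=\sqrt x\,(uy_1+\sqrt x\,vy_2)(-s\chi_1\chi_2)^j,\qquad
\psi_\Lambda=\sqrt{sx}\,h\chi_2,\qquad\psi_\Omega=s^{3/2}h\chi_2^3,\nonumber\\
&\psi_\Delta=\sum_k\binom3kx^{k/2}h_k\,y_1^{3-k}y_2^k .
\end{align}
All angular integrals are thus monomial averages.

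Below, $\{F\}=\int_0^1F\,ds/\sqrt{\mathcal N_i\mathcal N_f}$. The radial norm
$\mathcal N$ is $\int s^{2j+1}x(u^2+xv^2)ds$ for a nucleon,
$\int s^2xh^2ds$ for $\Lambda$ and $\int s\sum_kx^kh_k^2ds$ for $\Delta$.
Its values for $N$, $N_{\tb}$, $N_{27}$, $\Lambda$ and $\Delta$ are 0.17356,
0.18103, 0.04575, 0.05838 and 0.38212. A prime marks the final nucleon, and
$j$ refers to the initial one. For $j=1$ decays to $N$ or $\Lambda$, the
element with $\sigma=(\sigma_1+i\sigma_2)/2$ is converted to spin projection
$1/2$ by a factor $2/\sqrt3$. Overall signs are phase conventions. In every
case $O_5$ follows from Eq.~\eqref{eq:id}, and $O_3$ vanishes when the spin
changes.

For the isovector transitions to the nucleon, set
$(\ell,t)=(1-\frac s2,1)$, $(\frac{sx}2,\frac s2)$ and $(1-2s,1-\frac32s)$
for $O=O_1$, $O_4$ and $O_6$. Then
\begin{align}
j=0:\quad&\langle O\rangle
=-\tfrac19\{sx[\ell(u'u+xv'v)+2tx(u'v+v'u)]\},\qquad
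\langle O_3\rangle=\tfrac1{12}\{s^2x(u'u-xv'v)\},\nonumber\\
&\langle\tilde O_2\rangle=\tfrac1{36}
\{2sx\,u'u-sx^2(6-5s)v'v+4s^2x^2(v'\dot u+v\dot u')\},\\
j=1:\quad&\langle O\rangle
=\tfrac{\sqrt2}9\{s^2x[\ell(u'u-xv'v)+tx(u'v-v'u)]\},\nonumber\\
&\langle\tilde O_2\rangle=\tfrac{\sqrt2}{36}
\{s^2x[(1-3s)u'u-(3-2s)xv'v+x(3u'v+5v'u)+2sx(v'\dot u-v\dot u')]\}.
\end{align}
The $\tilde O_2$ terms have been simplified by integration by parts.

For $X=\lambda_8/\sqrt3$,
\begin{align}
j=0:\quad&\langle O_1\rangle=-\tfrac16\{s^2x(u'u-xv'v)\},\qquad
\langle O_3\rangle=\tfrac16\{sx(1-\tfrac32s)(u'u+xv'v)\},\\
j=1:\quad&\langle O_1\rangle=\tfrac{\sqrt2}6\{s^3x(u'u+xv'v)\}.
\end{align}
The elements of $O_2$ and $O_4$ follow from Eq.~\eqref{eq:iso}, with
$\langle\sum_iD_{i3}T_i\rangle=\frac32\langle D_{33}\rangle$. For $\Lambda$
and $\Omega$, averages are taken with the weights $s^2xh^2$ and $s^4h^2$.
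The operator $O_1$ reduces to $s/6$ and $3s/10$ respectively, and $O_3$ to
$\frac J3(1-\frac32s)$.

For $K\Lambda$, set $(\ell,t)=(1,1)$, $(s-\frac12,-\frac x2)$ and
$(1,1-\frac32s)$ for $O_1$, $O_4$ and $O_6$, and recall that
$f_1=(v-u)/s$. Summing over the kaon components gives
\begin{align}
j=0:\quad&\langle O\rangle=\tfrac16\{s^2xh(\ell xv+2tu)\},\qquad
\langle O_3\rangle=-\tfrac14\{s^2x^2hv\},\nonumber\\
&\langle\tilde O_2\rangle=\tfrac1{12}
\{s^2x^2[h(x\dot v+2\dot u-f_1)-s\dot hv]\},\\
j=1:\quad&\langle O\rangle=\tfrac{\sqrt2}6\{s^3xh(\ell xv+tu)\},\nonumber\\
&\langle\tilde O_2\rangle=\tfrac{\sqrt2}{12}
\{s^2x^2[hs(x\dot v+\dot u-f_1)+h(2u+4xv)-s^2\dot hv]\}.
\end{align}

For $\pi\Delta$, the pairs $(\ell,t)$ are the isovector ones. The elements
between highest-weight states are multiplied by 4 for $j=0$ and by
$\sqrt{20/3}$ for $j=1$, so that $W=1$. We use Eq.~\eqref{eq:comm} in the
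form $\tilde O_2=\frac12[\K,O_1]-\frac12B$. For $j=0$, with
$\tau_+=3uh_0+xvh_1$ and $\tau_-=xuh_2+3x^2vh_3$,
\begin{align}
\langle O\rangle&=\tfrac13\{sx[2\ell(uh_1+xvh_2)+t(\tau_++\tau_-)]\},
\nonumber\\
\langle\tilde O_2\rangle&=\tfrac12(\lambda_\Delta-\lambda)\langle O_1\rangle
-\tfrac13\{s^2x[x(\dot u+f_1)(h_1+h_2)+x^2\dot v(h_2+3h_3)
+\delta(\tau_+-\tau_-)]\}.
\end{align}
For $j=1$, with $\tau_+=3uh_0+2xvh_1$ and $\tau_-=-2xuh_2-3x^2vh_3$,
\begin{align}
\langle O\rangle={}&\tfrac{\sqrt{10}}{15}
\{s^2x[\ell(xvh_2-uh_1)+t(\tau_++\tau_-)]\},\qquad
\langle O_3\rangle=\tfrac{\sqrt{10}}4\{s^3x(uh_1+xvh_2)\},\nonumber\\
\langle\tilde O_2\rangle={}&\tfrac12(\lambda_\Delta-\lambda)\langle O_1\rangle
+\tfrac{\sqrt{10}}{30}\big\{s^2x^2\big[h_1(s\dot u+9u-4v)
+h_2(4s\dot u-sx\dot v+6u+(5x-1)v)\nonumber\\
&+3xh_3(2s\dot v+5v)\big]-2\delta s^3x(\tau_+-\tau_-)\big\}.
\end{align}

Table~\ref{tab:me} follows by inserting the polynomials of
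Table~\ref{tab:wf} and using $\int_0^1s^ax^bds=a!\,b!/(a+b+1)!$. Three
checks have been made.
\begin{itemize}
\item At $\epsilon=\delta=0$ all radial functions equal 1, except
$u=1-3s$ for $N_{\tb}$. The formulas then reproduce the leading-order
amplitudes of Ref.~\cite{YK}. They also give the combination
$a_1+\frac12a_2+\frac32a_3$ found for $N_{27}\to\pi\Delta$ in
Ref.~\cite{PG}.
\item The states $N$ and $N_{\tb}$ are orthogonal:
$\int sx\,u'u\,ds=-0.06556$ and $\int sx^2v'v\,ds=0.06556$.
\item For the six $\pi N$, $K\Lambda$ and $\pi\Delta$ transitions,
$\langle\tilde O_2\rangle$ computed from $B+B^\dagger$ agrees to $10^{-4}$
with the value obtained from the commutator in Eq.~\eqref{eq:comm}. This
tests the eigenvalues and the wavefunctions together.
\end{itemize}

\end{document}
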